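# D-optimal block designs are binary and nearly equireplicate when the block size or the replication is large

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ treatments be compared in $b$ blocks of size $k\le v$, and let the quality of a design be measured by the criterion of $D$-optimality. The search for an exact optimal design is usually restricted to binary designs whose replications differ by at most one. That these restrictions lose nothing is a long-standing belief, contained in the conjecture of John and Mitchell. It has been justified for special parameters, and when $b$ is large in terms of $v$ and $k$.

In this paper, we show that for $k\ge50$, every $D$-optimal design has both properties. This holds for all $v$ and $b$ with $b(k-1)\ge v$, that is, whenever the error has at least one degree of freedom. We obtain the same conclusion for every $k\ge3$ once the mean replication $bk/v$ exceeds an absolute constant, whatever the number of treatments.

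No good design needs to be constructed. We show that reallocating the units of two treatments, or of two blocks, is a maximum cut problem for a Green function, and that optimality itself controls this function. As a by-product, we obtain bounds on the concurrences and on the $A$-efficiency of $D$-optimal designs.

*MSC:* 62K05, 62K10, 05C35. *Keywords:* exact optimal designs, block designs, $D$-criterion, spanning trees, effective resistance.

## 1. Introduction

Suppose that $v$ treatments are to be compared in $b$ blocks of size $k\le v$. The exact $D$-optimal design problem is

$$
\max_N\ \Phi_D\Big(\operatorname{diag}(r_1,\dots,r_v)-\frac1kNN^T\Big). \tag{1.1}
$$

Here $N=(n_{uB})$ ranges over the $v\times b$ nonnegative integer matrices with column sums $k$, and $r_u=\sum_Bn_{uB}$ is the *replication* of treatment $u$. The matrix in parentheses is the information matrix $C$, and $\Phi_D(C)$ is the geometric mean of its $v-1$ largest eigenvalues. We write

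$$
\lambda_{uw}=\sum_Bn_{uB}n_{wB},\qquad \bar r=\frac{bk}{v},\qquad p=\max_ur_u,\qquad q=\min_ur_u,\qquad \kappa=1-\frac1k .
$$

The numbers $\lambda_{uw}$, $u\ne w$, are the *concurrences*. A design is *binary* if all $n_{uB}\le1$, and *nearly equireplicate* if $p-q\le1$.

Much of the theory takes these two properties for granted. For instance, the optimality theorem of Cheng and Bailey [12] is stated within the class of binary equireplicate designs. John and Mitchell [15] conjectured that an optimal design is binary and equireplicate, with concurrences differing by at most one, whenever such a design exists. Whether binary designs always suffice is a classical question in its own right [25, 24]. Both properties can fail for other criteria: an $E$-optimal design need not be binary [24], and an $A$-optimal design can be far from equireplicate [16, 2].

The question also matters for computation. Sagnol and Harman [23] solve exact design problems under linear constraints by mixed integer second-order cone programming (MISOCP). In their example with $k=2$, imposing equal replication reduces the time needed for a certificate from hours to minutes. Such a certificate applies to (1.1) only if the constraints are known to preserve the optimum, and they cite this as a conjecture.

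Earlier results on (1.1) are of three kinds.

- Designs with special structure are optimal when they exist, such as balanced designs [17] and certain group divisible designs [10].
- The cases $b(k-1)\in\{v-1,v\}$ are solved [6].
- For fixed $v$ and $k$ and sufficiently large $b$, Cheng [11] proved that optimal designs are $(M.S)$-optimal, which confirms the John–Mitchell conjecture in that limit. This is the closest earlier result. Its threshold depends on $v$ and $k$; see also [9].

For $k=2$, the analogous question for simple graphs is Boesch's conjecture [8]. Petingi and Rodríguez [21] proved it for families of nearly complete graphs, and [22] gives a recent account. Surveys of the subject are [3, 4].

The main result of this paper is proved in Sections 4 and 5:

> **There is an absolute constant $r_0$ with the following property. Let $3\le k\le v$ and $b(k-1)\ge v$. If $k\ge50$ or $\bar r\ge r_0$, then every $D$-optimal design is binary and nearly equireplicate.**

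No divisibility condition or existence hypothesis is needed, and neither threshold depends on $v$. Table 1 shows where each range is treated.

**Table 1.** *Ranges in which all $D$-optimal designs are binary and nearly equireplicate.*

| Block size | Treatments | Blocks | Reference |
|---|---|---|---|
| $k\ge50$ | any $v\ge k$ | any $b\ge v/(k-1)$ | Theorem 4.3 |
| $k\ge3$ | any $v\ge k$ | any $b\ge r_0v/k$ | Theorem 5.1 |

Our result has limits. It does not cover $k=2$, which is the case mentioned in [23], or the range $3\le k<50$ with $\bar r<r_0$. We do not compute $r_0$. For the concurrences we obtain a mean square bound (Corollary 6.2), which is weaker than the assertion of John and Mitchell.

## 2. Former arguments based on traces

Binary designs are those that maximize $\operatorname{tr}C$. The classical proofs bound the criterion in terms of $\operatorname{tr}C$ and $\operatorname{tr}C^2$, and compare the bound with a candidate design that is balanced or nearly so. For general $(v,b,k)$, no such candidate is available.

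These proofs also treat many concave criteria at once, and our theorem has no counterpart of that generality. Take the design from [4] with blocks

$$112,\quad134,\quad135,\quad145,\quad234,\quad235,\quad245 .$$

It has $3C=10\mathbf I-2\mathbf J$, where $\mathbf J$ is the all-one matrix. It is strictly better for the $E$-criterion than every binary design with $(v,b,k)=(5,7,3)$. We therefore work with a property specific to the determinant, namely that it counts spanning trees.

## 3. Reallocation of experimental units

From now on, $3\le k\le v$ and $b(k-1)\ge v$, and "optimal" means $D$-optimal. In particular, $b\ge2$ and optimal designs are connected.

The *Levi graph* $G$ of a design is the bipartite multigraph with $n_{uB}$ edges between $u$ and $B$. Its number of spanning trees is $\tau(G)=k^bv^{-1}\Phi_D(C)^{v-1}$ [14, 4]. Regard each edge as a unit resistor, and let $R$ denote effective resistance. For two treatments, $R(u,w)$ is the variance of the estimated difference, in units of the error variance [27].

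We use the following standard facts about connected multigraphs [19].

- $R$ is a metric, it does not increase when vertices are identified, and $1/R(\alpha,\alpha')\le\deg\alpha$.
- Identifying $\alpha$ and $\alpha'$ multiplies $\tau$ by $R(\alpha,\alpha')$. Adding an edge $\alpha\alpha'$ multiplies $\tau$ by $1+R(\alpha,\alpha')$.
- The resistances $R(e)$ across the edges sum to the number of vertices minus one (Foster's theorem). We have $R(e)\le1$, with equality only for bridges.
- The Green function $g$ grounded at $z$ is the inverse of the Laplacian with $z$ deleted, extended by zero. It satisfies $2g(\alpha,\alpha')=R(\alpha,z)+R(\alpha',z)-R(\alpha,\alpha')\ge0$. It is positive when $\alpha$ and $\alpha'$ are joined by a path avoiding $z$.

Write $g(\alpha,\alpha')=\langle\gamma_\alpha,\gamma_{\alpha'}\rangle$ for suitable vectors $\gamma_\alpha$. Then $\|\gamma_\alpha-\gamma_{\alpha'}\|^2=R(\alpha,\alpha')$.

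**Lemma 3.1 (Splitting a vertex).** *Let $1,\dots,n$ be the edges at a vertex $z$ of a connected loopless multigraph $G'$. Let $\gamma_i$ be the vector of the other end of edge $i$, and put $\Gamma_{ij}=\langle\gamma_i,\gamma_j\rangle$. Obtain $G_I$ by splitting $z$ into two vertices, the first of which receives the edges in $I$. Then $\Gamma$ has row sums $1$, and $\tau(G_I)=\tau(G')f(I)$, where*

$$
f(I)=\sum_{i\in I,\ j\notin I}\Gamma_{ij}=\frac14\Big(n-\Big\|\sum_is_i\gamma_i\Big\|^2\Big), \tag{3.1}
$$

*with $s_i=1$ for $i\in I$ and $s_i=-1$ otherwise.*

*Proof.* The grounded Laplacian maps the all-one vector to the sum of the unit vectors of the ends of the edges $1,\dots,n$. This gives the row sums. Delete the second new vertex from the Laplacian of $G_I$, and take the Schur complement onto the first. It equals $|I|-\sum_{i,j\in I}\Gamma_{ij}=f(I)$. ∎

We apply the lemma to the Levi graph in which two treatments, or two blocks, $\alpha$ and $\alpha'$ have been identified. The original design has $f(I)=1/R(\alpha,\alpha')$, which we also denote by $f(\alpha,\alpha')$. For two treatments, every $I$ gives a design. For two blocks, every $I$ of size $k$ gives a design. We call these designs *reallocations*. An optimal design maximizes (3.1) among its reallocations.

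For two treatments, comparison with the move of a single edge gives

$$
\Big\langle\sum_js_j\gamma_j,\ \gamma_i\Big\rangle\le\|\gamma_i\|^2\qquad(i\in I). \tag{3.2}
$$

This is the optimality condition of exchange algorithms [13]. Averaging such conditions is a standard device; see, for example, [20].

Define

$$
X=\tfrac12\max_{B,B'}R(B,B'),\qquad Y=\tfrac12\max_{u,w}R(u,w),\qquad c=bk-v-b+1\ge1 .
$$

**Lemma 3.2 (Resistances in an optimal design).** *Every optimal design satisfies the following.*

(a) *If $Y<1$, then $X\le\dfrac1{k(1-Y)}$. If $X<1$, then $R(u,w)\le\dfrac{1/r_u+1/r_w}{1-X}$, and hence $Y\le\dfrac1{q(1-X)}$.*

(b) *$X\le3b/c$, $\ Y\le3v/c$ and $q\ge c/(3v)$.*

(c) *$\dfrac{p-q-1}{p+q}\le X\Big(1-\dfrac1p\Big)$.*

*Proof.* (a) For two treatments we have $\|\gamma_i-\gamma_j\|^2\le2X$. Therefore

$$
n(\operatorname{tr}\Gamma-1)=\sum_{i<j}\|\gamma_i-\gamma_j\|^2\le n(n-1)X .
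$$

A uniformly random set $I$ of size $r_u$ then gives

$$
f(u,w)\ge\mathbb Ef(I)=\frac{r_ur_w}{n(n-1)}(n-\operatorname{tr}\Gamma)\ge\frac{r_ur_w}{n}(1-X).
$$

For two blocks, the same calculation gives $f(B,B')\ge k(1-Y)/2$.

(b) Put $c(\alpha)=\sum_{e\ni\alpha}(1-R(e))$. By Foster's theorem, these numbers sum to $c$ over either side of $G$. Let $\alpha'\ne\alpha$ be on the same side as $\alpha$.

The edges at $\alpha$ contribute at least $c(\alpha)$ to $\sum_i(1-\Gamma_{ii})=\sum_{i\ne j}\Gamma_{ij}$. The edges at $\alpha'$ contribute at least $f(\alpha,\alpha')$. A uniformly random reallocation separates any two edges with probability at least $1/2$. Hence

$$
f(\alpha,\alpha')\ge\tfrac14\big(c(\alpha)+f(\alpha,\alpha')\big),\qquad\text{that is,}\qquad f(\alpha,\alpha')\ge c(\alpha)/3 .
$$

Choose $\alpha$ with maximal $c(\alpha)$ on its side. The triangle inequality gives the bounds on $X$ and $Y$. The bound on $q$ follows because $f(\alpha,\alpha')$ is at most the degree of either vertex.

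(c) We may assume $p>q$. Take $r_u=p$ and $r_w=q$. The mean $\bar\gamma$ of the $\gamma_i$ satisfies $\langle\bar\gamma,\gamma_i\rangle=\|\bar\gamma\|^2=1/n$. Let $\bar\gamma+\nu$ be the mean over $I$. Then $\nu\perp\bar\gamma$ and $\sum_js_j\gamma_j=(p-q)\bar\gamma+2p\nu$. Averaging (3.2) over $I$ gives

$$
\frac{p-q-1}{n}+(2p-1)\|\nu\|^2\le\frac1{p^2}\sum_{i<j,\ i,j\in I}\|\gamma_i-\gamma_j\|^2\le X\Big(1-\frac1p\Big).\qquad∎
$$

### Reallocation of two treatments

Fix two treatments $u,w$, and put $n=r_u+r_w$. Let $K$ be the matrix $C$ without the rows and columns $u,w$. Let $h_B$ be column $B$ of $N$ without these two entries. Neither changes under reallocation.

On $\mathbb R^{v-2}$ we use the inner product $\langle a,a'\rangle=a^TK^{-1}a'$ and its norm $\|\cdot\|$. The ordinary inner product and norm are written $a\cdot a'$ and $|a|$. Since $K\preceq p\mathbf I$, we have $|a|^2\le p\|a\|^2$. Put

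$$
\sigma_B=n_{uB}-n_{wB},\qquad\mu_B=n_{uB}+n_{wB},\qquad\varphi=\varphi_{uw}=\sum_B\sigma_Bh_B .
$$

Thus $\varphi(x)=\lambda_{xu}-\lambda_{xw}$. Block inversion of the grounded Laplacian gives

$$
g(x,x')=\langle e_x,e_{x'}\rangle,\qquad g(B,B')=\frac{\delta_{BB'}}k+\frac{\langle h_B,h_{B'}\rangle}{k^2}.
$$

So (3.1) becomes

$$
4f(u,w)=n-\frac1k\sum_B\sigma_B^2-\frac1{k^2}\|\varphi\|^2, \tag{3.3}
$$

and (3.2) becomes

$$
k(\sigma_B-1)+\langle\varphi,h_B\rangle\le\|h_B\|^2\qquad(B\ni u). \tag{3.4}
$$

Call $\beta$ *admissible* if $\beta\ge k^2X-k$. For such $\beta$, and for all pairs of treatments and of blocks,

$$
\|h_B-h_{B'}\|^2\le2\beta. \tag{3.5}
$$

By Lemma 3.2(a), the value

$$
\beta=\frac{k}{q(1-X)-1} \tag{3.6}
$$

is admissible whenever its denominator is positive. Finally, $C\mathbf 1=0$ implies that $m=\sum_B\mu_Bh_B$ equals $kK\mathbf 1$. Hence $\langle m,a\rangle=k\,\mathbf 1\cdot a$ for every $a$.

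The next lemma combines the vertex argument of Beck and Fiala [7] with randomized pipage rounding [1, 26].

**Lemma 3.3 (Rounding).** *Let $a_1,\dots,a_M$ lie in a $d$-dimensional Euclidean space, with $\|a_i-a_j\|^2\le2\beta$. Let $\bar a$ be their mean, and put $S=M^{-1}\sum_i\|a_i-\bar a\|^2$. Then $S\le\beta(1-1/M)$. If $\varepsilon\in\{0,1\}$ has the parity of $M$, there is $s\in\{\pm1\}^M$ with $\sum s_i=\varepsilon$ and*

$$
\Big\|\sum s_ia_i\Big\|^2\le\varepsilon\|\bar a\|^2+\min\{MS+\beta,\ (d+1)\beta\}.
$$

*Proof.* The case $M=1$ is trivial. The bound on $S$ follows from $S=M^{-2}\sum_{i<j}\|a_i-a_j\|^2$. For a uniformly random $s$ with sum $\varepsilon$, the expected squared norm is

$$
\varepsilon\|\bar a\|^2+S\,\frac{M^2-\varepsilon}{M-1}\le\varepsilon\|\bar a\|^2+MS+\beta .
$$

For the second bound, take a vertex of the nonempty polytope

$$
\Big\{s\in[-1,1]^M:\ \sum s_i=\varepsilon,\ \sum s_ia_i=\varepsilon\bar a\Big\}.
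$$

At most $d+1$ of its coordinates lie in $(-1,1)$. While there are two such coordinates $i,j$, add $t(e_i-e_j)$ to $s$. Here $t$ has mean zero and takes the two extreme feasible values. Each step fixes a coordinate, and by parity the process ends in $\{\pm1\}^M$.

A step increases $\mathbb E\sum s_i^2$ by $2\mathbb Et^2$, and increases $\mathbb E\|\sum s_ia_i\|^2$ by at most $2\beta\,\mathbb Et^2$. The total increase of the first quantity is at most $d+1$. ∎

Now suppose that the design is binary. Let $U$, $W$ and $Z$ be the sets of blocks containing only $u$, only $w$, and both, respectively. Put

$$
P=|U|,\qquad M=|U|+|W|,\qquad\Delta=r_u-r_w,\qquad\ell=2\lambda_{uw}/n\le1 .
$$

Let $a_B$ and $\psi$ be the orthogonal projections of $h_B$ and $\varphi$ on $m^\perp$. All $h_B$ with $B\in U\cup W$ have the same component along $m$. Its squared norm is

$$
A=\frac{k(k-1)^2}{(k-1)n-2\lambda_{uw}}\ge\frac{k(k-1)}n .
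$$

In particular, $\|\varphi\|^2=A\Delta^2+\|\psi\|^2$. Define $\bar a$, $S$ and $\varepsilon$ as in Lemma 3.3 for the vectors $a_B$, $B\in U\cup W$. If $M=0$, take all three to be zero.

**Lemma 3.4 (Optimality conditions for a pair).** *In a binary optimal design, for every admissible $\beta$,*

$$
\|\bar a\|^2\le\ell^2(2\beta-S), \tag{3.7}
$$

$$
A(\Delta^2-\varepsilon)+\|\psi\|^2\le\varepsilon\|\bar a\|^2+\min\{MS+\beta,\ (v-2)\beta\}. \tag{3.8}
$$

*If $\Delta\ge2$, then also*

$$
A(\Delta-1)+\frac{\|\psi\|^2+M\langle\psi,\bar a\rangle}{2P}\le\frac1P\sum_{B\in U}\|a_B\|^2, \tag{3.9}
$$

$$
A(\Delta-1)\le\beta+\|\bar a\|^2+\|\psi\|\,\|\bar a\|. \tag{3.10}
$$

*Proof.* The first two inequalities are trivial for $M=0$, so let $M>0$. The projection of $m$ vanishes, so $M\bar a+2\sum_{B\in Z}a_B=0$. If $Z$ is empty, then $\bar a=0$. Otherwise $\bar a=\ell(\bar a-\bar a_Z)$, where $\bar a_Z$ is the mean over $Z$. For $B\in Z$, averaging (3.5) over $B'\in U\cup W$ gives $\|\bar a-a_B\|^2+S\le2\beta$. This proves (3.7).

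Every choice of signs on $U\cup W$ is a reallocation with the same $\sum\sigma_B^2$. So (3.8) follows from (3.3) and Lemma 3.3, with $d=v-3$.

For $B\in U$, inequality (3.4) reads $A(\Delta-1)+\langle\psi,a_B\rangle\le\|a_B\|^2$. The mean of $a_B$ over $U$ is $\nu=(\psi+M\bar a)/(2P)$, which gives (3.9).

The right side of (3.9) is at most $\|\nu\|^2+\beta$. Write $\nu=\theta\psi+\eta\bar a$, where $0\le\theta,\eta\le1$. Then

$$
\|\nu\|^2-\langle\psi,\nu\rangle=-\theta(1-\theta)\|\psi\|^2+(2\theta-1)\eta\langle\psi,\bar a\rangle+\eta^2\|\bar a\|^2\le\|\psi\|\,\|\bar a\|+\|\bar a\|^2 .
$$

This proves (3.10). ∎

## 4. Designs with large blocks

In this section $k\ge50$. Designs with $q=1$ need a different argument, which is given in the Appendix.

**Lemma 4.1.** *An optimal design with $q\ge2$ has $X\le7/(3k)<1/20$ and $p\le3q/2$.*

*Proof.* Since $\bar r\ge2$, we have $c/b\ge k/2-1\ge24$. Lemma 3.2(b) gives $X\le1/8$. Lemma 3.2(a) then gives $Y\le4/7$, and in turn $X\le7/(3k)$. By Lemma 3.2(c), $19p<21q+20$. For integers $p$ and $q\ge2$, this implies $p\le3q/2$. ∎

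**Proposition 4.2 (Binarity).** *An optimal design with $q\ge2$ is binary.*

*Proof.* We first show that every optimal design with $q\ge2$ satisfies

$$
|n_{uB}-n_{uB'}|\le1\qquad\text{for all }u,B,B'. \tag{4.1}
$$

Identify the blocks $B$ and $B'$, and put $\sigma_y=n_{yB}-n_{yB'}$. Block inversion gives $g(y,y')=\delta_{yy'}/r_y+\langle\zeta_y,\zeta_{y'}\rangle$ for some vectors $\zeta_y$. By Lemmas 3.2(a) and 4.1, for $y\ne y'$,

$$
\|\zeta_y-\zeta_{y'}\|^2\le R(y,y')-\frac1{r_y}-\frac1{r_{y'}}\le\frac{2X}{(1-X)q}\le\delta:=\frac8{(k-1)p}.
$$

By (3.1), the design minimizes

$$
\sum_y\frac{\sigma_y^2}{r_y}+\|\chi\|^2,\qquad\text{where }\chi=\sum_y\sigma_y\zeta_y,
$$

among its reallocations.

Suppose that $\sigma_u\ge2$. The number of odd $\sigma_y$ is even and at most $2k-2$. Replace each even $\sigma_y$ by $0$. Group the odd ones in pairs, and give each pair the values $(1,-1)$ or $(-1,1)$ independently at random. This is a reallocation, and it lowers the first sum by at least $4/p$. Hence

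$$
\frac4p+\|\chi\|^2\le(k-1)\delta=\frac8p,\qquad\text{so}\qquad\|\chi\|^2\le\frac4p .
$$

Next choose $w$ with $\sigma_w\le-1$, and exchange one occurrence of $u$ in $B$ with one of $w$ in $B'$. Optimality gives

$$
\frac1p\le\frac{\sigma_u-1}{r_u}+\frac{-\sigma_w-1}{r_w}\le\|\zeta_u-\zeta_w\|^2-\langle\chi,\zeta_u-\zeta_w\rangle\le\delta+2\sqrt{\delta/p}.
$$

Thus $1\le8/49+2\sqrt{8/49}<0.98$. This contradiction proves (4.1).

Now suppose that $n_{uB}\ge2$. By (4.1), $u$ occurs in every block, so $r_u\ge b+1$. As $\bar r\le b$, some treatment $w$ has $r_w<b$. It is absent from some block $B_1$, and by (4.1) it occurs at most once in each block.

For the pair $(u,w)$, therefore, $\sigma_{B'}\ge0$ for all blocks $B'$, and $\sigma_{B_1}\ge1$. Since $g\ge0$, the left side of (3.2) for an edge $uB_1$ is at least $\sigma_{B_1}\|\gamma_{B_1}\|^2$. So $\sigma_{B_1}=1$, and equality holds in (3.2). Replacing $u$ by $w$ in $B_1$ then gives another optimal design with $q\ge2$. In that design, $u$ is absent from $B_1$ and occurs at least twice in $B$, contrary to (4.1). ∎

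**Theorem 4.3.** *Let $50\le k\le v$ and $b(k-1)\ge v$. Then every $D$-optimal design is binary and nearly equireplicate.*

*Proof.* By Proposition A.1 we may assume $q\ge2$, and then the design is binary. Suppose that $r_u=p$, $r_w=q$ and $\Delta=p-q\ge2$. We use the notation of Lemma 3.4.

*Step 1: the replications are large and close to each other.* Lemmas 3.2(c) and 4.1 give $(\Delta-1)/n<1/20$. Hence $n>20$, $\Delta<n/10$, $q>0.45n$ and $q\ge10$. By (3.6), the value $\beta=k/(0.85q)$ is admissible. For this value, $A/\beta\ge49\cdot0.85\cdot0.45>18$.

Now (3.7) and (3.8) give $18(\Delta^2-\varepsilon)\le n+2\varepsilon$. It follows that $n\ge72$ and $\Delta^2\le(n+20)/18$, so $\Delta\le0.032n$. Thus

$$
q\ge0.484n,\qquad p\le0.516n,\qquad q\ge35 .
$$

Lemma 3.2(a) now gives $Y\le0.031$ and $X\le0.021$. By (3.6), we may from now on take $\beta=1.06k/q$. With $\theta=\sqrt{k-1}\ge7$, we have

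$$
\omega:=A/\beta\ge0.456\,\theta^2,\qquad\kappa p\beta\le1.14\,\theta^2 . \tag{4.2}
$$

*Step 2: a bound on $\|\psi\|\,\|\bar a\|$.* Since $A\ge\beta$ and $\|\bar a\|^2\le2\beta$, we have $A(\Delta^2-\varepsilon)-\varepsilon\|\bar a\|^2\ge4A$. So (3.8) gives both $\|\psi\|^2\le MS$ and $\|\psi\|^2\le(v-2-4\omega)\beta$. Combining these with (3.7) and $S(2\beta-S)\le\beta^2$, we get

$$
\|\psi\|\,\|\bar a\|\le\ell\beta\,\min\Big\{\sqrt n,\ \sqrt{2(v-2-4\omega)}\Big\}. \tag{4.3}
$$

*Step 3: a bound on $\ell$.* Choose $y\notin\{u,w\}$ with $\lambda_{uy}\le(k-1)p/(v-2)$. Use primes for the objects attached to the pair $(w,y)$.

We have $\langle\varphi',m'\rangle=k(k-1)(r_w-r_y)\le0$, and $m'$ has nonnegative entries. Therefore $\psi'(u)\ge\varphi'(u)=\lambda_{uw}-\lambda_{uy}$. By (3.8), $\|\psi'\|^2\le(n+2)\beta$. The Cauchy–Schwarz inequality, applied to $\psi'(u)=\langle\psi',K'e_u\rangle$ with $\|K'e_u\|^2=\kappa p$, gives

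$$
\lambda_{uw}\le\lambda_{uy}+\sqrt{\kappa p\beta(n+2)} .
$$

Thus $\ell\le\ell_1+\ell_2$, where

$$
\ell_1=\frac{1.032\,\theta^2}{v-2},\qquad\ell_2=\frac{2\theta\sqrt{1.14(n+2)}}{n}.
$$

*Step 4: conclusion.* Since $n\ge72$, we have $\ell_2\sqrt n\le2.17\,\theta$. The inequality $\sqrt{t-a}/t\le1/(2\sqrt a)$ and (4.2) give

$$
\ell_1\sqrt{2(v-2-4\omega)}\le\frac{1.032\,\theta^2}{\sqrt{8\omega}}\le0.55\,\theta .
$$

Divide (3.10) by $\beta$, and use $\|\bar a\|^2\le2\beta$ together with (4.3). We obtain

$$
0.456\,\theta^2\le\omega\le3+2.72\,\theta .
$$

This is false for every $\theta\ge7$. ∎

## 5. Designs with large replication

**Theorem 5.1.** *There is an absolute constant $r_0$ such that, if $3\le k\le v$ and $\bar r\ge r_0$, then every $D$-optimal design is binary and nearly equireplicate.*

*Proof.* By Theorem 4.3, it suffices to treat each fixed $k<50$. Suppose that there is a sequence of optimal designs with $\bar r\to\infty$, none of which satisfies the conclusion. All estimates below refer to this sequence and are uniform in the treatments and blocks.

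*Step 1: binarity.* Since $c/v\ge\kappa\bar r-1$, Lemma 3.2(b) gives $q\to\infty$ and $Y\to0$. Parts (a) and (c) of that lemma give $X\le1/k+o(1)$ and $p=O(q)$. By (3.6), we may take

$$
\beta=(1+o(1))\frac{k}{\kappa q}.
$$

Consider any pair of treatments. The vector $m/n$ is a convex combination of the $h_B$, and $\|m\|^2\le k^2n$. So (3.5) gives $\|h_B\|^2=O(1/q)$ for every $B$.

Reallocate by replacing each even $\sigma_B$ by $0$ and by giving random opposite signs to pairs of odd ones. A leftover odd value is replaced by $1$. This does not increase $\sum\sigma_B^2$, so (3.3) and (3.5) give

$$
\|\varphi\|^2\le n\beta+O(1/q)=O(1). \tag{5.1}
$$

Now (3.4) gives $k(\sigma_B-1)\le O(q^{-1/2})$, so eventually $\sigma_B\le1$ for all pairs and all blocks. A block containing $u$ twice misses some $w$, and would have $\sigma_B\ge2$. Hence the designs are eventually binary.

We may therefore fix $u,w$ with $r_u=p$, $r_w=q$ and $\Delta=p-q\ge2$. In particular, $v>k$. After passing to a subsequence, either $v$ is constant or $v\to\infty$.

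*Step 2: constant $v$.* This case is close to [11]. For every pair, (3.8) gives $\|\varphi\|^2\le A+v\beta=O(1/q)$, and hence $|\varphi|=O(1)$. So all concurrences lie within $O(1)$ of a number $\lambda_0$ of order $q$.

We add copies of the complete design, as in [28]. For a suitable $j\to\infty$, subtract from the vector of concurrences that of $j$ copies of the design consisting of all $k$-subsets. The remainder is bounded, and it is an integer combination of the concurrence vectors of single $k$-subsets. Only finitely many remainders occur, so the coefficients can be chosen bounded. Consequently, for large $j$, there is a binary design with the same concurrences in which every $k$-subset is a block. It has the same $b$, replications and $C$, so it is also optimal.

For the pair $(u,w)$ we have $K=(\lambda_0/k)(v\mathbf I-\mathbf J)+O(1)$, so

$$
K^{-1}=\frac{k}{\lambda_0v}\Big(\mathbf I+\frac12\mathbf J+O(1/q)\Big).
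$$

Let $t$ be the indicator vector of a set $T$ of $k-1$ largest coordinates of $\varphi$. Since $\mathbf 1\cdot\varphi=(k-1)\Delta>0$, we have $t\cdot\varphi\ge1$. Thus

$$
\frac{\lambda_0v}{k}\big(\langle\varphi,t\rangle-\|t\|^2\big)=t\cdot\varphi-(k-1)+\frac{(k-1)^2(\Delta-1)}2+o(1)\ge1-o(1).
$$

This contradicts (3.4) for the block $T\cup\{u\}$.

*Step 3: the resistances when $v\to\infty$.* By (5.1), $A\Delta^2=O(1)$, so $\Delta=O(\sqrt q)$ and $p\sim q$. Also, $|\varphi|=O(\sqrt q)$ for every pair. Thus any two concurrences in the same row differ by $O(\sqrt q)$. Their mean is $O(q/v)$, so all concurrences are $o(q)$. For distinct treatments, (3.3) reads

$$
4f(y,y')=\kappa(r_y+r_{y'})+\frac2k\lambda_{yy'}-\frac1{k^2}\|\varphi_{yy'}\|^2 . \tag{5.2}
$$

Here and below, each $\varphi_{yy'}$ is measured in the inner product of its own pair. It follows that $R(y,y')=(2+o(1))/(\kappa q)$.

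Let $g_y$ be the Green function of $G$ grounded at $y$. For the pair $(y,y')$, we obtain

$$
\langle e_x,e_{x'}\rangle=g_y(x,x')-\frac{g_y(x,y')\,g_y(x',y')}{R(y,y')}=\frac{1+2\delta_{xx'}+o(1)}{2\kappa q}. \tag{5.3}
$$

The harmonic function with values $1$ at $y$ and $-1$ at $y'$ takes at $x$ the value

$$
\frac{\langle\varphi_{yy'},e_x\rangle}{k}=\frac{R(x,y')-R(x,y)}{R(y,y')}.
$$

Writing the resistances as $1/f$ and using (5.2), we find

$$
\langle\varphi_{yy'},e_x\rangle=\frac{k(1+o(1))}{2\kappa q}\Big(\kappa(r_y-r_{y'})+\frac2k\varphi_{yy'}(x)-\frac{\|\varphi_{xy}\|^2-\|\varphi_{xy'}\|^2}{k^2}\Big). \tag{5.4}
$$

*Step 4: the case $k\ge4$.* We claim that $\lambda_{uw}=O(1+q/v)$ for every $k\ge3$. If $\lambda_{uw}>0$, let $B$ contain $u$ and $w$. Choose $y\notin B$ with

$$
\sum_{x\in B}\lambda_{xy}\le\frac{k(k-1)p}{v-k}.
$$

For the pair $(u,y)$, inequality (3.4) gives $\sum_{x\in B\setminus\{u\}}\langle\varphi_{uy},e_x\rangle\le O(1/q)$. Since $r_u\ge r_y$, the bracket in (5.4) is at least $2\lambda_{xu}/k-O(1+q/v)$ for each of these $x$. One of them is $w$, and the claim follows.

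Return to the pair $(u,w)$. By (3.7) and (3.8),

$$
\|\bar a\|=O\big(q^{-1/2}(1/q+1/v)\big),\qquad\|\psi\|=O\big(q^{-1/2}\min\{q,v\}^{1/2}\big).
$$

Thus $\|\psi\|\,\|\bar a\|=o(1/q)$. We also have $P\sim q$ and $A\sim k(k-1)/(2q)$. For $B\in U$, (5.3) gives $\|h_B\|^2\sim k(k+1)/(2q)$, and hence $\|a_B\|^2\sim k/q$. Multiplying (3.9) by $q$ yields

$$
(1+o(1))\Big(\frac{k(k-1)}2(\Delta-1)+\frac12\|\psi\|^2\Big)\le k+o(1).
$$

This is impossible for $k\ge4$. For $k=3$ it forces $\Delta=2$ and $\|\psi\|=o(1)$. Therefore

$$
|\varphi_{uw}|=o(\sqrt q). \tag{5.5}
$$

*Step 5: the case $k=3$.* We use the decomposition of a two-coloured graph into alternating trails [18]. For any pair of treatments, view the vectors $h_B$ as edges on the remaining treatments. Colour them red for $B\in U$ and blue for $B\in W$.

At each vertex, match red edge ends with blue ones as far as possible. This decomposes the edges into alternating trails. The sum of $\sigma_Bh_B$ over a closed trail is zero. Over an open trail it is a vector $t=\pm e_x\pm e_{x'}$, whose signs agree with those of $\varphi(x)$ and $\varphi(x')$. Hence $\varphi=\sum t$ and $\sum|t|^2\le|\varphi|^2$. Exchanging the colours along a trail is a reallocation that replaces $t$ by $-t$.

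By (5.3), integer vectors $a$ of bounded length satisfy

$$
\|a\|^2=\frac3{4q}\big((\mathbf 1\cdot a)^2+2|a|^2+o(1)\big). \tag{5.6}
$$

Change signs so that every $t$ with $\mathbf 1\cdot t\ne0$ is nonnegative. Group these vectors into differences $t-t'$, leaving at most one over. Each difference has coordinate sum zero, and $|t-t'|^2\le|t|^2+|t'|^2$. Give independent random signs to the differences and to all remaining vectors. There are $O(q)$ of them, so optimality and (5.6) give

$$
\|\varphi\|^2\le\frac3{2q}|\varphi|^2+o(1)\qquad\text{for every pair.} \tag{5.7}
$$

Let $x\notin\{u,w\}$. Match coordinate $w$ of $\varphi_{xu}$ with coordinate $u$ of $\varphi_{xw}$. The difference $\varphi_{xw}-\varphi_{xu}$ then has the same entries as $\varphi_{uw}$. By (5.5) and (5.7),

$$
\|\varphi_{xw}\|^2\ge\frac{|\varphi_{xw}|^2}p\ge\frac{|\varphi_{xu}|^2}q-o(1)\ge\frac23\|\varphi_{xu}\|^2-o(1).
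$$

Moreover, (5.1) gives $\|\varphi_{xu}\|^2\le9+o(1)$. Hence $\|\varphi_{xu}\|^2-\|\varphi_{xw}\|^2\le3+o(1)$. For $\varphi=\varphi_{uw}$ and $\varphi(x)>0$, formula (5.4) now gives

$$
\langle\varphi,e_x\rangle\ge\frac{1-o(1)}q\Big(\frac94+\frac32\varphi(x)\Big).
$$

Since $\mathbf 1\cdot\varphi=4$, some trail for the pair $(u,w)$ has $t=e_x+e_{x'}$. It satisfies $t\cdot\varphi\ge|t|^2$. By (5.6), eventually

$$
\langle\varphi,t\rangle\ge\frac{9/2+\frac32|t|^2-o(1)}q>\frac{3+\frac32|t|^2+o(1)}q=\|t\|^2 .
$$

Exchanging the colours on this trail gives $\|\varphi-2t\|<\|\varphi\|$, contrary to optimality. ∎

## 6. Consequences and examples

The first corollary is immediate from Theorems 4.3 and 5.1, after relabelling the treatments.

**Corollary 6.1 (Constraints that preserve the optimum).** *Let $3\le k\le v$ and $b(k-1)\ge v$, and suppose that $k\ge50$ or $\bar r\ge r_0$. Write $bk=av+j$ with $0\le j<v$. Any design that is $D$-optimal among the binary designs with*

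$$
r_1=\dots=r_j=a+1,\qquad r_{j+1}=\dots=r_v=a
$$

*is $D$-optimal among all designs.*

These constraints are linear in the numbers of blocks of each type. They can therefore be added to the MISOCP formulation of [23] without affecting the validity of its certificate.

**Corollary 6.2 (Variances and concurrences).** *Let $50\le k\le v$, and let $r=bk/v\ge2$ be an integer. Every $D$-optimal design has efficiency at least $1-7/(3k)$ for both the average and the maximum variance of the pairwise comparisons. Moreover, for all $u\ne w$,*

$$
\sum_{x\ne u,w}(\lambda_{xu}-\lambda_{xw})^2\le2.3\,k\min\{2r,\ v-2\}.
$$

*Proof.* By Theorem 4.3, the design is binary and $p=q=r$. By Lemma 3.2(a), every pairwise variance is at most $2/(r(1-X))$. In any connected design, the average pairwise variance is

$$
\frac{2\operatorname{tr}C^+}{v-1}\ge\frac{2(v-1)}{\operatorname{tr}C}\ge\frac{2(v-1)}{b(k-1)}\ge\frac2r .
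$$

Lemma 4.1 now gives the efficiency bound. For the second claim, use $|\varphi|^2\le r\|\varphi\|^2$ and (3.8), with $\Delta=0$ and $\beta=k/(0.95r-1)$. ∎

For example, take $b=60$ blocks of size $k=50$. With $v=1000$, every $D$-optimal design places each treatment in exactly three different blocks, and its $A$-efficiency exceeds $95\%$. With $v=1100$, every $D$-optimal design places $800$ treatments in three different blocks and the other $300$ in two.

The hypothesis $b(k-1)\ge v$ cannot be removed. If $b(k-1)=v-1$, the Levi graph of every connected design is a tree, so all connected designs are optimal. This includes the design in which one treatment occurs in every block.

## Appendix: Treatments of replication one

Here we use the familiar reduction to the dual of the subdesign formed by the twice replicated treatments; see, for example, [5].

**Proposition A.1.** *Let $50\le k\le v$ and $b(k-1)\ge v$. An optimal design with $q=1$ has $p\le2$ and is binary.*

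*Proof.* Put $E=bk-v\ge b$. We first prove that $p\le2$.

*Case 1: $E>k$ and $4E\ge k(b-1)$.* Use the first inequality for $b\le5$ and the second for $b\ge5$. They give

$$
\frac cb=\frac{E-b+1}{b}\ge\frac{k-4}5 .
$$

By Lemma 3.2(b), $X\le15/46<3/8$. But for $p\ge3$, Lemma 3.2(c) gives $X\ge p(p-2)/(p^2-1)\ge3/8$. Hence $p\le2$.

*Case 2: $E\le k$ or $4E<k(b-1)$.* In this case $E\le v$, so $\bar r\le2$. Let $\mathcal L$ be the class of connected bipartite multigraphs with $v$ treatments, $b$ blocks and $bk$ edges, where the blocks may have any sizes. Let $G^*$ maximize $\tau$ over $\mathcal L$. It contains a cycle, since $bk\ge v+b$.

(i) *Every treatment $u$ of degree at least two lies on a cycle of $G^*$.* Suppose not. Take a shortest path from $u$ to a vertex $\alpha$ on a cycle, and let $e=\alpha\alpha'$ be an edge of that cycle. Let $\alpha''=u$ if $\alpha$ is a treatment. Otherwise let $\alpha''$ be a neighbour of $u$ off the path.

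All edges of the path, and all edges at $u$, are bridges. So $\alpha$ separates $\alpha''$ from $\alpha'$ in $G^*-e$, and in that graph $R(\alpha'',\alpha')>R(\alpha,\alpha')$. Replacing $e$ by $\alpha''\alpha'$ increases $\tau$, a contradiction.

(ii) *Every treatment has degree at most two in $G^*$.* Suppose that $u$ has three edges $i,j,l$. By (i), we may take $i$ and $j$ on a common cycle. Since $\bar r\le2$, some treatment $w$ has a single edge, which we call $0$. Reattach this edge to the block of edge $l$. This leaves $\tau$ unchanged.

For the pair $(u,w)$ we then have $\Gamma_{i0}=\Gamma_{il}$, so

$$
f(\{0,i\})-f(\{0\})=\sum_{h\notin\{0,i,l\}}\Gamma_{ih}\ge\Gamma_{ij}>0 .
$$

This is again a contradiction.

By (ii), exactly $E$ treatments have degree two. Regard them as the edges of a multigraph $H$ on the blocks, so that $\tau(G^*)=2^{E-b+1}\tau(H)$. Every connected multigraph with $b$ vertices and $E$ edges arises in this way from a member of $\mathcal L$. Hence $H$ maximizes $\tau$ among them. In particular $H$ has no loops, and by (i) it has no bridges.

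(iii) *Every degree $D$ of $H$ is at most $k$.* This is clear if $E\le k$, so assume $4E<k(b-1)$. Let $a$ be the largest resistance across an edge of $H$. Then $(b-1)/E\le a<1$. Contract an edge attaining $a$, which multiplies $\tau$ by $a$.

The vertex $z$ containing the given vertex of degree $D$ now has at least $D-1$ edges, counting loops. Split $z$ by assigning each edge end independently at random to one of two new vertices, and join these vertices by a new edge. The result has $b$ vertices and $E$ edges.

By Lemma 3.1, its number of spanning trees is $a\,\tau(H)\big(1+f(I)+L\big)$, where $L$ counts the loops whose ends were separated. Each loop contributes $1/2$ to $\mathbb EL$. Each other edge at $z$ contributes $(1-\Gamma_{ii})/4\ge(1-a)/4$ to $\mathbb Ef(I)$. The maximality of $H$ therefore gives

$$
a\Big(1+\frac{(D-1)(1-a)}4\Big)\le1,\qquad\text{so}\qquad D-1\le\frac4a\le\frac{4E}{b-1}<k .
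$$

By (iii), the treatments of degree one can be reattached so that all blocks have size $k$. Thus the maximum over $\mathcal L$ is attained by a design. Every optimal design is therefore a maximizer over $\mathcal L$, and (ii) gives $p\le2$.

*Binarity.* Suppose that $u$ occurs twice in $B$, and choose $w\notin B$. Identify $u$ and $w$ to a vertex $z$. Let $\alpha_1,\alpha_2$ be the other ends of the edges at $w$, taking $\alpha_2=z$ if $r_w=1$.

The squared norm in (3.1) is $\|2\gamma_B-\gamma_{\alpha_1}-\gamma_{\alpha_2}\|^2$. Placing both $u$ and $w$ once in $B$, and giving the edges of $w$ opposite signs, changes it to $\|\gamma_{\alpha_1}-\gamma_{\alpha_2}\|^2$. The decrease is

$$
4\langle\gamma_B-\gamma_{\alpha_1},\ \gamma_B-\gamma_{\alpha_2}\rangle .
$$

This is four times the Green function grounded at $B$, evaluated at $(\alpha_1,\alpha_2)$. It is positive, because these vertices are joined through $z$ by a path avoiding $B$. This contradicts optimality. ∎
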